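\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
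\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xr}{\widehat{X}}
\newcommand{\uni}{\mathrm{uni}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Local Hecke operators and Artin motives]{Local Hecke operators and the
Artin motive of a Baily--Borel compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayoub and Zucker attached an Artin motive $\EE_V$ to every complex variety $V$.
When $V$ is the Baily--Borel compactification of a locally symmetric variety,
they identified the Betti realization of $\EE_V$ with the direct image of the
constant sheaf on the reductive Borel--Serre compactification, compatibly with
products and Hecke correspondences.

We give a short proof of their theorem, for all arithmetic groups. Along each
boundary stratum, both complexes are cut out by the eigenvalue $1$ of a local
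Hecke operator. When all levels are treated together, this forces the identity
on the open stratum to extend in exactly one way. The isomorphism is therefore
also characterized by a uniqueness property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $X=\Gamma\backslash D$ be a locally symmetric variety. Its Baily--Borel
compactification $\Xb$ is a projective variety. Its reductive Borel--Serre
compactification $\Xr$ is in general only a topological space, with a projection
$p:\Xr\to\Xb$. Ayoub and Zucker \cite{AZ} discovered that ${\rm R}p_*\Q$ can
nevertheless be recovered from the algebraic geometry of $\Xb$. Let $j$ be the
inclusion of a smooth dense open subset of $\Xb$, and let $\EE_{\Xb}$ be the
universal Artin motive mapping to $j_*\un$. Their main theorem is an isomorphism
of algebras
$$\An^*\EE_{\Xb}\simeq {\rm R}p_*\Q,$$
natural for the maps induced by rational automorphisms of $D$. The purpose of
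this article is to prove it by a simpler method (Theorem \ref{thm:main}).

The idea can be seen at a cusp of a Hilbert modular surface. The link of the
cusp is a torus bundle over a circle, and this circle is both the fibre of $p$
and the dual graph of a resolution. A branch of a Hecke correspondence maps the
link to itself, fixing the circle and expanding the torus. The cohomology of
the circle is then the eigenspace for the eigenvalue $1$.

Sections \ref{sec:motives} and \ref{sec:artin} contain what we need about
motives. Section \ref{sec:compact} states the classical descriptions of the
compactifications. The proof occupies Section \ref{sec:main} and has two parts.
The first is topological. We regard ${\rm R}p_*\Q$ as one complex on the
diagram formed by the $\Xb$ for all $\Gamma$. Its local cohomology along a
boundary stratum is built from the reduced cohomology of nilmanifolds, where
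the eigenvalue $1$ does not occur. This gives ${\rm R}p_*\Q$ a universal
property (Proposition \ref{prop:rigid}). The second part is a d\'evissage on one
toroidal compactification. It shows that the Artin part along a stratum is the
generalized eigenspace for $1$ (Proposition \ref{prop:local}). The universal
property then produces the isomorphism, and its uniqueness clause gives the
compatibility with products. Naturality holds by construction.

The proof in \cite{AZ} computes $\EE_{\Xb}$ from compatible toroidal
compactifications of all the strata. It transforms the answer through a series
of diagrams of schemes and spaces, and reaches $\Xr$ by way of a common
modification of the toroidal and Borel--Serre compactifications. A second route
passes through weights. Nair and Vaish \cite{NV} defined an analogue of $\EE_V$
using Morel's truncations \cite{Mo}; for comparisons between Artin parts and
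weight truncations see \cite{Va,IS,Tu}. Nair \cite{Na} identified the
truncations of mixed Hodge modules on $\Xb$ with the direct images of the
weighted complexes of Goresky, Harder and MacPherson \cite{GHM}, and Ni
\cite{Ni} gives a corrected proof. That route requires the Hodge weights at the
boundary \cite{LR,BW} and a Hodge realization of relative motives. The present
argument needs neither the constructions of \cite{AZ} nor Hodge theory or
weighted cohomology. Its inputs are the general facts recalled in Sections
\ref{sec:motives} and \ref{sec:compact}.

Several of its ideas come from the works just mentioned. Characterizing a
complex by the weights of its stalks and costalks is the method of Morel and
Nair. Local Hecke operators are due to Looijenga \cite{Lo}, and their action on
a toroidal resolution is used by Looijenga and Rapoport \cite{LR}. The
nilmanifold calculation is of the kind made in \cite{GHM}. Lemma \ref{lem:ext}
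combines two standard devices of representation theory: exactness of the Jacquet
functor, and separation by central characters. The lemmas of Section
\ref{sec:artin} are essentially known \cite{AZ,Ru}, and we include their
proofs. What appears to be new is the universal property in a category of
ordinary sheaves, and the direct comparison of the Artin part with a Hecke
eigenspace.

\subsubsection*{Notation and conventions}
Schemes are quasi-projective over $\C$, and we use the same symbol for a scheme
and its space of complex points. Coefficients are rational. Operations on
complexes of sheaves are derived. Algebraic groups over $\Q$ are written in
boldface and their real points in italics. For a vector space $E$ with an
endomorphism $\Phi$, we put $E^{\uni}=\bigcup_m\ker(\Phi-1)^m$.

\section{Motives and their realization}\label{sec:motives}

\subsection{Motives over a scheme}
Let $\DA(V)$ be the triangulated category of \'etale motives over $V$, with unit
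$\un$. We use the six operations, together with localization, proper and smooth
base change, and the projection formula \cite{Ay,CD}. We also use two further
facts.

\begin{itemize}
\item[\textbf{M1)}] (Purity.) If $f:V'\to V$ is a morphism of smooth connected
schemes and $c=\dim V-\dim V'$, then $f^!\un\simeq\un(-c)[-2c]$.

\item[\textbf{M2)}] If $V$ is smooth, then $\hom(\un,\un)=\Q^{\pi_0(V)}$, and
$\hom(\un,\un(-c)[m])=0$ whenever $c\geq0$ and $(c,m)\neq(0,0)$.
\end{itemize}
The second is the computation of motivic cohomology in weights $\leq 0$; see
\cite[Lectures 4 and 16]{MVW}, and \cite[Part 4]{CD} for the comparison with
Voevodsky's categories.

If a finite group $\Delta$ acts on $V'$ and $f:V'\to V'/\Delta$ is the quotient
map, then
\begin{equation}\label{eq:invariants}
\un\simeq(f_*\un)^{\Delta}.
\end{equation}
Indeed, by localization and proper base change, this can be checked on \'etale
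covers of the strata of a stratification. We may thus assume that $V'_{\rm red}$
is a union of copies of the base, permuted transitively by $\Delta$.

\subsection{Motives over a diagram}
A diagram of schemes is a functor $\alpha\mapsto V_\alpha$ on a small category.
It has a tensor triangulated category of motives $\DA(V_\bullet)$
\cite[\S\S2.4, 4.5]{Ay}. An object $M$ has components $M_\alpha$, and transition
morphisms $g^*M_\alpha\to M_\beta$ for the arrows $g:\beta\to\alpha$. A morphism
is invertible if its components are. Sums, tensor products, and the functors
$f^*$, $f_*$ for a morphism of diagrams with the same indexing category are
computed componentwise. The functor $M\mapsto M_\alpha$ has a left adjoint
$\alpha_\sharp$, with
\begin{equation}\label{eq:sharp}
(\alpha_\sharp L)_\beta=\bigoplus_{g:\beta\to\alpha}g^*L.
\end{equation}

A sheaf on a diagram of spaces is a family of sheaves with transition morphisms
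compatible with composition. The same statements hold in the derived category
$\mathbf D(V_\bullet)$ of such sheaves. (For $f_*$, note that \eqref{eq:sharp} is
exact on sheaves, so the components of an injective sheaf are injective.)

\subsection{The Betti realization}
The realization $\An^*:\DA(V)\to\mathbf D(V)$ is a tensor triangulated functor
commuting with inverse images. On compact motives it commutes with the other
operations too \cite[\S3]{AyB}. It extends to a tensor triangulated functor
$\DA(V_\bullet)\to\mathbf D(V_\bullet)$, compatible with inverse images,
components and transition morphisms \cite[\S4]{AyB}.

\section{Artin motives}\label{sec:artin}

\subsection{The functor $\omega^0$}
The \emph{Artin motives} over $V$ form the smallest triangulated subcategory of
$\DA(V)$ that is stable under sums and contains $f_*\un$ for all finite $f$.
These generators are compact, so the inclusion has a right adjoint $\omega^0$.
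On cohomological motives this is the functor of \cite{AZ}. Call $M$
\emph{negligible} if $\omega^0M=0$. A morphism $L\to M$ identifies $L$ with
$\omega^0M$ exactly when $L$ is Artin and the cone is negligible.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(i)] Artin motives are preserved by $\otimes$, by $f^*$, and by $f_!$ for
$f$ quasi-finite.
\item[(ii)] Negligible motives are preserved by $f_*$, and by $f^!$ for $f$
quasi-finite.
\item[(iii)] $\omega^0$ commutes with \'etale inverse images and finite direct
images.
\item[(iv)] $M$ is negligible if $\hom(\un,u^*M[m])=0$ for all $m$ and all
\'etale $u:U\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\otimes$ and $f^*$, use proper base change and the projection formula. For
$f_!$, use Zariski's main theorem and localization. Assertion (ii) follows by
adjunction, and (iii) follows from (i) and (ii).

For (iv), it suffices to show that $f_!\un$ lies in the triangulated subcategory
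generated by the $u_!\un$, for every quasi-finite $f:V'\to V$. By localization
and noetherian induction, we may replace $V'$ by a non-empty open subscheme of
$V'_{\rm red}$. We may then assume that $f$ is unramified, and further that it
is a closed immersion followed by an \'etale morphism $u:U\to V$
\cite[18.4.7]{EGA}. Now $f_!\un$ is the cone of $u'_!\un\to u_!\un$, where $u'$
is the restriction of $u$ to $U-V'$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $V$ be smooth. Then $\un_V(-c)$ is negligible for $c>0$. If $f:V'\to V$ is
smooth, with dense image and with connected fibres over its image, then
$\un\simeq\omega^0f_*\un$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:formal}(iv) and \textbf{M2)}. For the second assertion,
observe that $U\times_VV'$ is smooth and connected when $U$ is connected and
\'etale over $V$.
\end{proof}

A motive over a smooth scheme will be called \emph{lisse} if it is a finite sum
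of shifts of direct summands of motives $f_*\un$, with $f$ finite \'etale.
Lisse motives are compact and are preserved by inverse images.

\begin{lemma}\label{lem:lisse}
On a smooth scheme $V$, the functor $\bigoplus_m\cH^m\An^*$ is an equivalence
from lisse motives to graded local systems of finite rank and finite monodromy.
Lisse motives are stable under cones and direct summands.
\end{lemma}

\begin{proof}
For finite \'etale maps $f_1:V_1\to V$ and $f_2:V_2\to V$, we have
$$\hom(f_{1*}\un,f_{2*}\un[m])=\hom_{\DA(V_1\times_VV_2)}(\un,\un[m]).$$
So the functor is fully faithful by \textbf{M2)}. Every local system with finite
monodromy is a summand of some $f_*\Q$, and idempotents split in $\DA(V)$. This
gives the equivalence and the stability under summands. The target category is
semisimple, so every morphism of lisse motives is the sum of an isomorphism and
a zero morphism. Its cone is therefore lisse.
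\end{proof}

\subsection{The motive $\EE_V$}
Let $V$ be integral and let $j$ be the inclusion of a smooth dense open
subscheme. Following \cite{AZ}, put $\EE_V=\omega^0j_*\un$. By Lemmas
\ref{lem:smooth} and \ref{lem:formal}(ii), it does not change when the open
subscheme is shrunk. For every Artin motive $L$ we have
\begin{equation}\label{eq:univ}
\hom(L,\EE_V)=\hom(j^*L,\un).
\end{equation}
Hence the identity of $\un$ over a dense open subset extends uniquely to
morphisms
$$\un\to\EE_V,\qquad \EE_V\otimes\EE_V\to\EE_V,\qquad f^*\EE_V\to\EE_{V'},$$
the last for any dominant morphism $f:V'\to V$ of integral schemes. By
uniqueness, these are the algebra structure and the functoriality defined in
\cite{AZ}.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(i)] If $f$ is \'etale, then $f^*\EE_V\simeq\EE_{V'}$.
\item[(ii)] If $f:V'\to V$ is the quotient by a finite group $\Delta$, then
$\EE_V\simeq(f_*\EE_{V'})^\Delta$. If moreover $V'$ is smooth, then
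$\un\simeq\EE_V$.
\item[(iii)] If $k$ is a dense open immersion into $V$ with closed complement
$i$, then the natural map identifies $i^*\EE_V$ with $\omega^0(i^*k_*k^*\EE_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) follow from Lemma \ref{lem:formal}(iii), smooth base
change and \eqref{eq:invariants}. In (iii), the motive $i^*\EE_V$ is Artin and
the cone of $i^*\EE_V\to i^*k_*k^*\EE_V$ is $i^!\EE_V[1]$. Choose $j$ to factor
through $k$, so that $i^!j_*\un=0$. Then $i^!\EE_V[1]$ is obtained by applying
$i^!$ to the negligible cone of $\EE_V\to j_*\un$. It is negligible by Lemma
\ref{lem:formal}(ii).
\end{proof}

\begin{lemma}\label{lem:diagram}
The inclusion in $\DA(V_\bullet)$ of the motives with Artin components has a
right adjoint $\omega^0$, and it is computed componentwise.
\end{lemma}

\begin{proof}
Consider the subcategory generated under sums, shifts and cones by the compact
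objects $\alpha_\sharp f_*\un$, with $f$ finite. Its inclusion has a right
adjoint $\omega^0$. The components of $\omega^0M$ are Artin by \eqref{eq:sharp}.
Those of the cone of $\omega^0M\to M$ are negligible by adjunction. So
$\omega^0$ is computed componentwise. In particular, every motive with Artin
components belongs to the subcategory.
\end{proof}

\section{Three compactifications}\label{sec:compact}

Everything in this section is classical.

\subsection{Parabolic subgroups}\label{ss:parabolic}
\emph{See \cite{BB} and \cite[Ch.~III, \S\S3--4]{AMRT}.}

Let $\bG$ be a connected semisimple group, simple over $\Q$ and of $\Q$-rank
$r$. We assume that its symmetric space $D$ has a $G$-invariant complex
structure. The letter $\bQ$ denotes a maximal proper parabolic $\Q$-subgroup. We
write $\bN_Q$ for its unipotent radical, $\fn_Q$ for the Lie algebra of $N_Q$,
and $U_Q$ for the centre of $\fn_Q$. The normalizer of $U_Q$ is $\bQ$. To $\bQ$
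belong a rational boundary component $D_Q$ of $D$ and an open convex cone
$C_Q\subset U_Q$. The conjugacy classes of the $\bQ$ are numbered by their
\emph{type} $t\in\{1,\dots,r\}$, so that $\dim D_Q$ decreases with $t$. In
describing strata we also allow $\bQ=\bG$, of type $0$, with $D_G=D$ and
$C_G=U_G=0$.

The $\Q$-split centre of $\bQ/\bN_Q$ has dimension one. Choose a lift
$\lambda_Q:\mathbb G_m\to\bQ$ of the generator of its cocharacter group that has
positive weights on $\fn_Q$. It has a single weight $d>0$ on $U_Q$. The group
$$R_Q=\lambda_Q(\Q_{>0})\,\bN_Q(\Q)$$
acts trivially on $D_Q$.

We will apply Nomizu's theorem \cite{No} to subquotients of $G$: if $\Lambda$ is
a lattice in a simply connected nilpotent Lie group $N$ with Lie algebra $\fn$,
then the invariant forms give an isomorphism
$\HH^*(\fn)\simeq\HH^*(\Lambda\backslash N,\R)$. It is natural in the pair
$(N,\Lambda)$.

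\subsection{The Baily--Borel compactification}
\emph{See \cite{BB}.}

Let $D_t$ be the disjoint union of the $D_Q$ of type $t$, and give
$D^*=\bigsqcup_tD_t$ the Satake topology. For an arithmetic group
$\Gamma\subset\bG(\Q)$, the quotient $\Xb_\Gamma=\Gamma\backslash D^*$ is a
normal projective variety. Its \emph{strata} of type $t$ are the connected
components of $X_{\Gamma,t}=\Gamma\backslash D_t$. The union $X_{\Gamma,\leq t}$
of the strata of types $\leq t$ is Zariski open. An element $g\in\bG(\Q)$ with
$g\Gamma'g^{-1}\subset\Gamma$ induces a finite surjective morphism
$\Xb_{\Gamma'}\to\Xb_\Gamma$ that preserves types. For $g=1$ and $\Gamma'$
normal in $\Gamma$, it is the quotient by $\Gamma/\Gamma'$. Every $\Gamma$ has a
neat normal subgroup of finite index.

\begin{itemize}
\item[\textbf{B)}] The stabilizer $\Gamma_y$ of $y\in D_Q$ is finitely generated.
The point $y$ has a basis of $\Gamma_y$-stable open neighbourhoods
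$\Omega\subset D^*$ for which $\Gamma_y\backslash\Omega\to\Xb_\Gamma$ is an open
embedding. If $\Gamma$ is neat, then $\Gamma_y$ acts trivially on $D_Q$, and the
strata are smooth.
\end{itemize}

\subsection{The reductive Borel--Serre compactification}
\emph{See \cite{BS}, \cite[\S4]{Zu1}, \cite{Zu2} and \cite{GHM}.}

The set $\widehat D$ has one stratum $\widehat e(\bP)$ for each parabolic
$\Q$-subgroup $\bP$. The space $\Xr_\Gamma=\Gamma\backslash\widehat D$ is compact
Hausdorff, and $\Xr_\Gamma=\Xr_{\Gamma'}/(\Gamma/\Gamma')$ for $\Gamma'$ normal
in $\Gamma$. A $\bG(\Q)$-equivariant map $\widehat D\to D^*$ induces the
continuous projections $p:\Xr_\Gamma\to\Xb_\Gamma$. Assume that $\Gamma$ is neat.

\begin{itemize}
\item[\textbf{R1)}] The preimage of $D_Q$ in $\widehat D$ is $D_Q\times F_Q$,
where $F_Q$ is the reductive Borel--Serre partial compactification of
$C_Q/\R_{>0}$. The group $\bQ(\Q)$ acts diagonally, and an element acting on
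$U_Q$ by a positive scalar acts trivially on $F_Q$. Over the corresponding
stratum, $p$ is the fibre bundle $(\Gamma\cap Q)\backslash(D_Q\times F_Q)$, with
fibre $\Gamma_y\backslash F_Q$.

\item[\textbf{R2)}] The strata of $D_Q\times F_Q$ are the $\widehat e(\bP)$ with
$\bP=\bQ_1\cap\dots\cap\bQ_\ell$, where the $\bQ_i$ have increasing types and
$\bQ_\ell=\bQ$. Use horospherical coordinates
$D=N_P\times A_P\times\widehat e(\bP)$, with $A_P=(0,\infty)^\ell$. The image of
$z\in\widehat e(\bP)$ in $\Xr_\Gamma$ has a basis of neighbourhoods
$$\Big(\big((\Gamma\cap N_P)\backslash N_P\big)\times(c,\infty]^\ell\times
O\Big)\Big/\sim,$$
with $O$ a ball around $z$. On the face where the coordinates indexed by $I$ are
infinite, the relation $\sim$ divides by the unipotent radical of
$\bigcap_{i\in I}Q_i$. An element $h=u_0a_0$ of $N_PA_P$ acts in these
coordinates by $(u,b,z)\mapsto(huh^{-1}u_0,a_0b,z)$. We have
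$R_Q\subset N_PA_P$.
\end{itemize}

\subsection{A toroidal compactification}\label{ss:toroidal}
\emph{See \cite[Ch.~III, \S\S4--7 and Ch.~IV, \S2]{AMRT} and
\cite[Ch.~6, 7, 9]{Pi}.}

Let $\Gamma$ be neat. There is a $\Gamma$-stable collection $\Sigma$ of
relatively open rational polyhedral cones, partitioning each $C_Q$, whose
toroidal compactification $e:Y\to\Xb_\Gamma$ is smooth and projective, with a
simple normal crossing divisor as boundary. For $\tau\in\Sigma$, let
$\langle\tau\rangle$ be its linear span. Put
$$D_\tau=\exp(\langle\tau\rangle_\C)\,\backslash\,
\exp(\langle\tau\rangle_\C)D,$$
the translates being taken in the compact dual of $D$.

\begin{itemize}
\item[\textbf{T1)}] As a set, $Y=\Gamma\backslash\bigsqcup_\tau D_\tau$. For
$\tau\subset C_Q$, the map $e$ is induced by an equivariant projection
$D_\tau\to D_Q$. The stabilizer $\Gamma_\tau$ lies in $Q$ and acts trivially on
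$U_Q$. The quotients $Z_\tau=\Gamma_\tau\backslash D_\tau$ are the connected
strata defined by the boundary divisor; in particular their closures are smooth.

\item[\textbf{T2)}] The map $Z_\tau\to(\Gamma\cap Q)\backslash D_Q$ is the
composite of a torus torsor, a torsor under an abelian scheme, and a finite
\'etale cover. Each connected component of its fibre over the image of
$y\in D_Q$ has the form $(\Gamma\cap N_Q)\backslash D_{\sigma,y}$, where
$\sigma\subset C_Q$ and $D_{\sigma,y}$ is the fibre of $D_\sigma$ over $y$. This
component is aspherical. Its fundamental group is the image of $\Gamma\cap N_Q$
in $N_Q/\exp\langle\sigma\rangle$, which is a lattice.

\item[\textbf{T3)}] Let $\Sigma_Q$ be the set of cones contained in the closure
of $C_Q$. Then
$$Y_Q=(\Gamma\cap\exp U_Q)\,\backslash\bigsqcup_{\tau\in\Sigma_Q}D_\tau$$
is open in the bundle of torus embeddings with fan $\Sigma_Q$ associated to the
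torus torsor $(\Gamma\cap\exp U_Q)\backslash\exp(U_{Q,\C})D$. For $y\in D_Q$ and
$\Omega$ as in \textbf{B)}, small enough, the manifold
$e^{-1}(\Gamma_y\backslash\Omega)$ is the quotient by $\Gamma_y$ of the part of
$Y_Q$ lying over $\Omega$.
\end{itemize}

\section{Comparison with the reductive Borel--Serre compactification}
\label{sec:main}

\subsection{The main theorem}
Let $\mathcal I$ be the category whose objects are the arithmetic subgroups of
$\bG(\Q)$, and whose arrows $\Gamma'\to\Gamma$ are the cosets $\Gamma g$ with
$g\Gamma'g^{-1}\subset\Gamma$. It indexes diagrams $\Xb_\bullet$, $\Xr_\bullet$,
$X_{\bullet,t}$ and $X_{\bullet,\leq t}$. Let $j:X_{\bullet,0}\to\Xb_\bullet$ be
the inclusion, and put
$$\cE=\omega^0j_*\un\in\DA(\Xb_\bullet),\qquad \cA=\An^*\cE,\qquad
\cB=p_*\Q_{\Xr_\bullet}.$$
By Lemma \ref{lem:E}(ii) we have $\EE_{\Gamma\backslash D}=\un$, even if
$\Gamma$ is not neat. Lemmas \ref{lem:formal}(ii) and \ref{lem:diagram} then
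give $\cE_\Gamma=\EE_{\Xb_\Gamma}$ and $j^*\cE=\un$. The unit and the product of
$j_*\un$ lift to $\cE$ by Lemma \ref{lem:diagram}. By \eqref{eq:univ}, these
lifts induce the algebra structures of the $\EE_{\Xb_\Gamma}$, and the
transition morphisms of $\cE$ are the canonical ones.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every arithmetic subgroup $\Gamma\subset\bG(\Q)$ there is a
canonical isomorphism of commutative unitary algebras
$$\varphi_\Gamma:\An^*\EE_{\Xb_\Gamma}\overset{\sim}{\longrightarrow}
p_*\Q_{\Xr_\Gamma}.$$

\item[(b)] If $g\in\bG(\Q)$ and $g\Gamma'g^{-1}\subset\Gamma$, then the square
$$\begin{CD}
g^*\An^*\EE_{\Xb_\Gamma} @>>> \An^*\EE_{\Xb_{\Gamma'}}\\
@V{g^*\varphi_\Gamma}VV @VV{\varphi_{\Gamma'}}V\\
g^*p_*\Q_{\Xr_\Gamma} @>>> p_*\Q_{\Xr_{\Gamma'}}
\end{CD}$$
commutes. The top arrow is the realization of the canonical morphism, and the
bottom arrow is the base change morphism.

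\item[(c)] There is exactly one morphism $\varphi:\cA\to\cB$ in
$\mathbf D(\Xb_\bullet)$ whose restriction to $X_{\bullet,0}$ is the identity of
$\Q$. Its components are the $\varphi_\Gamma$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the main theorem of \cite{AZ}. Part (c) says in what sense
our isomorphism is canonical. The proof will also show that $\EE_{\Xb_\Gamma}$
is compact. Taking direct images to the point therefore gives the following.

\begin{corollary}
The direct image of $\EE_{\Xb_\Gamma}$ in $\DA(\C)$ realizes to
${\rm R}\Gamma(\Xr_\Gamma,\Q)$, compatibly with products and with the maps $g$.
\end{corollary}

\subsection{Proof of the main theorem}

\subsubsection{Stalks at infinite level}
Let $\cF$ be a sheaf on $\Xb_\bullet$, $X_{\bullet,\leq t}$ or $X_{\bullet,t}$,
and let $y\in D^*$ lie over that diagram. Write $\cF_{\Gamma,y}$ for the stalk
of $\cF_\Gamma$ at the image of $y$, and set
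$$\cF_y=\colim_\Gamma\cF_{\Gamma,y},$$
the colimit being taken along inclusions of arithmetic groups. The neat groups
are cofinal. The transition morphisms make the stabilizer of $y$ in $\bG(\Q)$
act on $\cF_y$ by pull-back, and $\Gamma_y$ fixes the image of $\cF_{\Gamma,y}$.
In particular, $R_Q$ acts on $\cF_y$ when $y\in D_Q$.

\begin{definition}
The sheaf $\cF$ has \emph{weight zero} if $R_Q$ acts trivially on $\cF_y$ for
all maximal $\bQ$ and all $y\in D_Q$ at which it is defined. It \emph{satisfies
descent} if $\cF_{\Gamma,y}\to(\cF_y)^{\Gamma_y}$ is bijective for all $\Gamma$
and $y$. A complex has one of these properties if its cohomology sheaves do.
\end{definition}

Fix $t\geq1$. Let $k:X_{\bullet,\leq t-1}\to X_{\bullet,\leq t}$ and
$i:X_{\bullet,t}\to X_{\bullet,\leq t}$ be the inclusions. We omit restrictions
to $X_{\bullet,\leq t}$ from the notation. Put $\cK=i^*k_*k^*\cB$, so that there
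is a distinguished triangle
\begin{equation}\label{eq:triangle}
i^!\cB\to i^*\cB\to\cK\to.
\end{equation}

Its three terms satisfy descent. Indeed, let $\Gamma'$ be normal in $\Gamma$ and
let $f$ denote the quotient maps. We have $\Q=(f_*\Q)^{\Gamma/\Gamma'}$ on
$\Xr_\Gamma$, and the exact functor $f_*$ commutes with $p_*$, $k^*$, $k_*$,
$i^*$ and $i^!$. So each cohomology sheaf $\cF$ of each term satisfies
$\cF_{\Gamma,y}=(\cF_{\Gamma',y})^{\Gamma_y}$, and we pass to the colimit over
$\Gamma'$.

By proper base change, $\cH^m(\cB)_y=\colim_\Gamma\HH^m(\Gamma_y\backslash F_Q)$
for $y\in D_Q$. Hence $\cB$ has weight zero, by \textbf{R1)}.

\subsubsection{The universal property of $\cB$}
Let $w_0$ be the sum of the weights of $\lambda_Q$ on $\fn_Q$, counted with
multiplicity, for $\bQ$ of type $t$. For an integer $n>1$, put
$\Pi_n(T)=\prod_{w=1}^{w_0}(T-n^w)$. Note that $\Pi_n(1)\neq0$.

\begin{lemma}\label{lem:costalk}
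Let $\bQ$ be of type $t$, let $y\in D_Q$ and let $m\geq0$. Then $\bN_Q(\Q)$ acts
trivially on $\cH^m(i^!\cB)_y$, and $\Pi_n(\lambda_Q(n))^{m+1}$ acts by zero.
\end{lemma}

\begin{proof}
Let $\widehat\imath$ be the base change of $i$ by $p$, and let
$\cL^b=\cH^b(\widehat\imath^{\,!}\Q)$. Take $\Gamma$ neat, $\bP$ and $z$ as in
\textbf{R2)}, and $\bP'=\bQ_1\cap\dots\cap\bQ_{\ell-1}$ (so $\bP'=\bG$ if
$\ell=1$). In the neighbourhood of $z$ described there, the complement of
$p^{-1}(X_{\Gamma,t})$ is the locus where the last coordinate is finite. Pushing
the other coordinates to $\infty$ shows that this locus has the homotopy type of
the nilmanifold $(\Gamma\cap N_P)\backslash N_P/N_{P'}$. By Nomizu's theorem,
$$\cL^b_{\Gamma,z}\otimes\R=\HH^{b-1}(\fn_P/\fn_{P'})\quad\text{for }b\geq2,
\qquad \cL^b=0\quad\text{for }b\leq1.$$

These groups do not depend on $\Gamma$. By \textbf{R2)}, an element $h\in R_Q$
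induces a map of nilmanifolds homotopic to conjugation by $h$. So it acts on the
groups above through ${\rm Ad}(h)$. Inner automorphisms act trivially on Lie
algebra cohomology. Also, $\fn_P=\fn_{P'}+\fn_Q$, so $\fn_P/\fn_{P'}$ is a
quotient of $\fn_Q$. The weights of $\lambda_Q$ on its cohomology in positive
degrees therefore lie between $1$ and $w_0$. Thus all these groups are killed by
the elements
$$\xi=u-1\quad(u\in\bN_Q(\Q))\qquad\text{and}\qquad\xi=\Pi_n(\lambda_Q(n))$$
of the group algebra of $R_Q$.

Write such an element as $\xi=\sum c_hh$. For $\Gamma'$ small enough, all the $h$
occurring here define arrows $\Gamma'\to\Gamma$. By \textbf{R1)} they induce one
and the same map $f:\Gamma'_y\backslash F_Q\to\Gamma_y\backslash F_Q$. We have
just seen that the morphism $\sum c_hh^*:f^*\cL^b_\Gamma\to\cL^b_{\Gamma'}$ is
zero. So $\xi$ kills the $E_2$ term of the spectral sequence
$$\colim_\Gamma\HH^a(\Gamma_y\backslash F_Q,\cL^b_\Gamma)\;\Longrightarrow\;
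\cH^{a+b}(i^!\cB)_y,$$
which comes from $i^!\cB=p_*\widehat\imath^{\,!}\Q$ and proper base change.
Hence $\xi^{m+1}$ kills $\cH^m(i^!\cB)_y$. In particular each $u$ acts
unipotently. Every vector is also fixed by a positive power of $u$, because it
is fixed by some $\Gamma_y$. So $u$ acts trivially.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\cF$ be a sheaf of weight zero on $X_{\bullet,t}$ and let
$\cG=\cH^m(i^!\cB)$. Then ${\rm Ext}^q(\cF,\cG)=0$ for all $q$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the abelian category of $\bG(\Q)$-equivariant sheaves on
$D_t$ in which each germ at each $y\in D_Q$ is fixed by $\bN_Q(\Q)$ and by some
$\Gamma_y$. Let $\pi_\Gamma:D_t\to X_{\Gamma,t}$ be the projection. The formulas
$$J(\cF)|_{D_Q}=\Big(\colim_\Gamma\pi_\Gamma^*\cF_\Gamma|_{D_Q}\Big)_{\bN_Q(\Q)},
\qquad I(\mathcal M)_\Gamma=(\pi_{\Gamma*}\mathcal M)^\Gamma,$$
with underived coinvariants and direct image, define a functor $J$ from sheaves
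on $X_{\bullet,t}$ to $\mathcal S$, and its right adjoint $I$. On stalks,
$$J(\cF)_y=(\cF_y)_{\bN_Q(\Q)},\qquad
I(\mathcal M)_{\Gamma,y}=(\mathcal M_y)^{\Gamma_y}.$$
The second formula follows from \textbf{B)}, using that $\Gamma_y$ is finitely
generated.

Both functors are exact. Indeed, for a group acting with finite orbits on
$\Q$-vector spaces, invariants and coinvariants are exact by averaging. This
applies to $\Gamma_y$. It also applies to the arithmetic subgroups of
$\bN_Q(\Q)$, and $\bN_Q(\Q)$ is their filtered union. So $J$ and $I$ are adjoint
on derived categories. Moreover $\cG\simeq IJ\cG$, by descent and Lemma
\ref{lem:costalk}. It follows that
$${\rm Ext}^q(\cF,\cG)={\rm Ext}^q_{\mathcal S}(J\cF,J\cG).$$

Acting by $\lambda_Q(2)$ on each $D_Q$ defines an automorphism $\zeta$ of the
identity functor of $\mathcal S$, since $g\lambda_Q(2)g^{-1}$ and
$\lambda_{gQg^{-1}}(2)$ agree modulo the unipotent radical. The action of
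$\zeta$ on the last Ext group can be computed in either variable. It is the
identity on $J\cF$, whereas $\Pi_2(\zeta)^{m+1}=0$ on $J\cG$. So the group is
killed by the non-zero number $\Pi_2(1)^{m+1}$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\cL$ be a complex of weight zero on $X_{\bullet,\leq t}$. Then every
morphism $k^*\cL\to k^*\cB$ extends uniquely to a morphism $\cL\to\cB$.
Consequently, so does every morphism $\cL|_{X_{\bullet,0}}\to\Q$.
\end{proposition}

\begin{proof}
By the triangle $i_*i^!\cB\to\cB\to k_*k^*\cB\to$, it suffices to show that
$\hom(i^*\cL,i^!\cB[q])=0$ for all $q$. As $\cL$ is the homotopy colimit of its
truncations $\tau_{\leq m}\cL$, we may assume it is bounded above. Since
$i^!\cB$ is bounded below, each of these groups then involves only finitely many
cohomology sheaves, and Lemma \ref{lem:ext} applies. The last assertion follows
by induction on $t$.
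\end{proof}

We will prove the following statement by induction on $t$.

\medskip
\noindent$\mathbf S_t$) \emph{The complex $\cA$ has weight zero on
$X_{\bullet,\leq t}$, so that the identity of $\Q$ extends to a morphism
$\varphi:\cA\to\cB$ there. For every neat $\Gamma$, the component
$\varphi_\Gamma$ is invertible, and $\EE_{\Xb_\Gamma}$ is lisse on the strata of
types $\leq t$.}
\medskip

The statement $\mathbf S_0$ is clear. From now on we assume $\mathbf S_{t-1}$.

\subsubsection{The local Hecke operator}
Fix a neat $\Gamma$, a subgroup $\bQ$ of type $t$ and a point $x\in D_Q$. We
also write $x$ for its image in $\Xb_\Gamma$. Let $s:S\to\Xb_\Gamma$ be the
inclusion of the stratum containing $x$, and choose $e:Y\to\Xb_\Gamma$ as in
\S\ref{ss:toroidal}.

For $\gamma\in\bQ(\Q)$, the element
$\log(\lambda_Q(n)\gamma\lambda_Q(n)^{-1}\gamma^{-1})$ of $\fn_Q$ is a polynomial
in $n$ with rational coefficients, vanishing at $n=1$. The set
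$\log(\Gamma\cap N_Q)$ contains a rational lattice. Applying this to finitely
many generators of $\Gamma_x$, we find an integer $n>1$, congruent to $1$ modulo
a suitable number, such that
$$a=\lambda_Q(n)\quad\text{satisfies}\quad a\Gamma_xa^{-1}\subset\Gamma_x.$$
Put $\Gamma'=\Gamma\cap a^{-1}\Gamma a$, so that $\Gamma'_x=\Gamma_x$. Let
$\iota,\phi:\Xb_{\Gamma'}\to\Xb_\Gamma$ be the morphisms induced by $1$ and $a$.
Both send the point $x'=\Gamma'x$ to $x$. Given an open subscheme
$W\subset\Xb_{\Gamma'}$ and an $\Xb_\Gamma$-scheme $V$, let $\iota:V_W\to V$ be
the base change of $\iota|_W$.

\begin{lemma}\label{lem:hecke}
There is a Zariski open neighbourhood $W$ of $x'$ with the following properties.
\begin{enumerate}
\item[(i)] The morphism $\iota$ is \'etale on $W$, and $\phi$ lifts to a
morphism $\phi:Y_W\to Y$.
\item[(ii)] Analytically near the fibre over $x'$, identify $Y_W$ with $Y$ by
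$\iota$. In the chart \textbf{\emph{T3)}}, $\phi$ is then induced by the action
of $a$ on the $D_\tau$, and it pulls each boundary divisor back to $n^d$ times
itself.
\item[(iii)] For every stratum $Z$ of $Y$, we have $\phi^{-1}(Z)=Z_W$ as sets,
and the closure of each connected component of $Z_W$ meets the fibre over $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma'_x=\Gamma_x$, the map $\iota$ is a local homeomorphism at $x'$, by
\textbf{B)}. It is a finite morphism of normal varieties, so it is \'etale there.

The element $a$ acts on $U_Q$ by the scalar $n^d$. It thus preserves every cone
of $\Sigma_Q$ and induces the $n^d$-th power map on the torus in \textbf{T3)}.
So it defines a holomorphic self-map of $Y_Q$ that preserves the strata and
multiplies the boundary divisors by $n^d$. Since
$a\Gamma_xa^{-1}\subset\Gamma_x$, this map descends to a holomorphic lift of
$\phi$ near the fibre over $x'$.

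A rational map on a smooth variety is regular wherever it extends
holomorphically. Hence the indeterminacy locus of $\phi:Y_W\dashrightarrow Y$
misses the fibre over $x'$. As $e$ is proper, we can remove it by shrinking $W$.
The symmetric difference of $\phi^{-1}(Z)$ and $Z_W$ is constructible and misses
an analytic neighbourhood of that fibre. Its Zariski closure can therefore be
removed in the same way. So can the components of $Z_W$ whose closures miss the
fibre.
\end{proof}

Let $V$ be a locally closed union of strata of $\Xb_\Gamma$ or of $Y$. By (iii),
we have two morphisms $\iota,\phi:V_W\to V$. A \emph{$\phi$-motive} on $V$ is a
motive $M$ with a morphism $\phi^*M\to\iota^*M$. A morphism of $\phi$-motives is
required to commute with these. The unit is a $\phi$-motive by the identity. The
motive $\EE=\EE_{\Xb_\Gamma}$ is a $\phi$-motive by
$$\phi^*\EE\to\EE_W\overset{\sim}{\leftarrow}\iota^*\EE,$$
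using Lemma \ref{lem:E}(i).

Let $\Theta$ be one of the functors $\omega^0$, $e^*$, $e_*$, or $f^*$, $f_*$,
$f_!$, $f^!$ for an inclusion $f$ of such unions of strata. There is an exchange
morphism $\phi^*\Theta\to\Theta\phi^*$. The analogous morphism for $\iota$ is
invertible, because $\iota$ is \'etale. So $\Theta$ acts on $\phi$-motives.
Exchange morphisms are compatible with composition and with units and counits.
They are also compatible with the connecting maps of the localization triangles.
Indeed, there are no non-zero maps in any degree from the first term of the
source triangle to the third term of the target, so a map of middle terms
extends uniquely to a map of triangles \cite[1.1.9]{BBD}.

\subsubsection{The Artin part as an eigenspace}
For a $\phi$-motive $M$ on $S$, let $\HH(M)$ be the total cohomology of the
stalk of $\An^*M$ at $x$. The stalk at $x'$ of $\phi^*M\to\iota^*M$ gives an
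endomorphism $\Phi$ of $\HH(M)$. We call $M$ \emph{good} if $\HH(M)$ is
finite-dimensional, $\omega^0M$ is lisse, and $\HH(\omega^0M)\to\HH(M)$ is an
isomorphism onto $\HH(M)^{\uni}$.

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(i)] If two terms of a distinguished triangle of $\phi$-motives are good,
so is the third.
\item[(ii)] Let $M\to M'$ be a morphism of $\phi$-motives which has a retraction
in $\DA(S)$. If $M'$ is good, so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $(-)^{\uni}$ is exact on finite-dimensional spaces. So (i) follows
from Lemma \ref{lem:lisse} and the five lemma. In (ii), $\omega^0M$ is a summand
of a lisse motive. The maps $\HH(M)\to\HH(M')$ and
$\HH(\omega^0M)\to\HH(\omega^0M')$ are injective and commute with $\Phi$, so
$\HH(\omega^0M)$ injects into $\HH(M)^{\uni}$. Conversely, the image of
$v\in\HH(M)^{\uni}$ in $\HH(M')$ comes from $\HH(\omega^0M')$. Applying the
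retraction shows that $v$ comes from $\HH(\omega^0M)$.
\end{proof}

\begin{proposition}\label{prop:local}
The restriction to $S$ of the $\phi$-motive $i^*k_*k^*\EE$ is good.
\end{proposition}

\begin{proof}
For a locally closed subset $V$, write $M_{[V]}$ for the extension by zero of
$M|_V$. Applying $i^!$ to the triangle $k_!\to k_*\to i_*i^*k_*\to$ gives
$i^*k_*\simeq i^!k_![1]$. By localization and Lemma \ref{lem:good}(i), it is
therefore enough to show that $s^!\EE_{[T]}$ is good for each stratum $T$ of
$\Xb_\Gamma$ of type $<t$. We do this in three steps.

\smallskip\noindent
\underline{Step 1}: \emph{For every stratum $Z$ of $Y$, the $\phi$-motive
$s^!e_*\un_{[Z]}$ is good.}

By localization and induction on $\dim Z$, we may replace $Z$ by its closure
$\overline Z$, which is smooth. Then $s^!e_*\un_{[\overline Z]}$ is an iterated
extension of the $\phi$-motives
$$M=f_*v^!\un_{\overline Z},$$
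where $v:Z'\to\overline Z$ runs over the strata contained in
$\overline Z\cap e^{-1}(S)$, and $f:Z'\to S$ is the restriction of $e$. We show
that each such $M$ is good.

Let $c$ be the codimension of $Z'$ in $\overline Z$. By purity,
$M\simeq f_*\un(-c)[-2c]$ as a motive. If $c>0$, it is negligible, by Lemmas
\ref{lem:smooth} and \ref{lem:formal}(ii). If $c=0$, the same lemmas show that
$\omega^0M$ is the direct image of $\un$ from the finite \'etale cover in
\textbf{T2)}. So $\omega^0M$ is lisse. As $f$ is a topological fibre bundle, we
have $\HH(M)=\HH^{*-2c}(f^{-1}(x))$. Inside this space, $\HH(\omega^0M)$ is
$\HH^0(f^{-1}(x))$ if $c=0$, and it is zero if $c>0$.

Now we compute $\Phi$. Locally, $Z'$ is cut out transversally in $\overline Z$
by $c$ boundary divisors. By Lemma \ref{lem:hecke}(ii), $\phi$ multiplies its
Thom class by $n^{dc}$. So $\Phi$ is $n^{dc}$ times the pull-back by $\phi$ on
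$\HH^*(f^{-1}(x))$. The map $\phi$ preserves each component
$(\Gamma\cap N_Q)\backslash D_{\sigma,x}$ of $f^{-1}(x)$ and acts on its
fundamental group by conjugation by $a$. By \textbf{T2)} and Nomizu's theorem,
the real cohomology of this component is $\HH^*(\fn_Q/\langle\sigma\rangle)$,
with $\phi$ acting through ${\rm Ad}(a)$. This action is the identity in degree
$0$, and its eigenvalues in positive degrees are positive powers of $n$. Thus
$\HH(M)^{\uni}=\HH(\omega^0M)$ in both cases.

\smallskip\noindent
\underline{Step 2}: \emph{For every stratum $Z\subset e^{-1}(T)$, the
$\phi$-motive $L=(e^*\EE)|_Z$ is a finite sum of shifts of the $\phi$-motive
$\un$.}

By $\mathbf S_{t-1}$, the motive $L$ is lisse. Its realization and the action of
$\phi$ can be computed with $\cB$ in place of $\cA$. Write $Z=Z_\tau$ with
$\tau\subset C_{Q'}$. Let $\Lambda$ and $\Lambda'$ be the subgroups of $\Gamma$
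and $\Gamma'$ that fix $D_{Q'}$ pointwise. By \textbf{R1)}, the inverse image of
$\cH^m(\cB_\Gamma)$ on $D_\tau$ is the constant sheaf with value
$\HH^m(\Lambda\backslash F_{Q'})$. The group $\Gamma_\tau$ acts trivially on
$U_{Q'}$, hence on $F_{Q'}$. So $\cH^m(\An^*L)$ is constant on $Z$. By Lemma
\ref{lem:lisse}, $L$ is a finite sum of shifts of $\un$.

The morphism $\phi^*L\to\iota^*L$ is now an endomorphism of a constant motive on
the smooth scheme $Z_W$, and we must show that it is the identity. By Lemma
\ref{lem:lisse}, it suffices to check this on the cohomology of one stalk in
each connected component. By Lemma \ref{lem:hecke}(iii), we can take that stalk
in the chart \textbf{T3)}. So we may assume that $\tau\in\Sigma_Q$, and that
$\iota$ and $\phi$ send our point to the classes of $z$ and $az$, for some
$z\in D_\tau$. Then $U_{Q'}\subset U_Q$, so $a$ acts on $U_{Q'}$ by a positive
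scalar. Hence $a$ lies in $Q'$ and acts trivially on $F_{Q'}$. The two maps
$\Lambda'\backslash F_{Q'}\to\Lambda\backslash F_{Q'}$ induced by $1$ and $a$
are therefore equal. Our endomorphism is the pull-back by the second, followed
by the inverse of the pull-back by the first. So it is the identity.

\smallskip\noindent
\underline{Step 3}: \emph{The $\phi$-motive $s^!\EE_{[T]}$ is good.}

The $\phi$-motive $e^*\EE_{[T]}$ is an iterated extension of the
$(e^*\EE)_{[Z]}$, for the strata $Z\subset e^{-1}(T)$. By Steps 1 and 2,
$s^!e_*e^*\EE_{[T]}$ is good. By Lemma \ref{lem:good}(ii), it remains to find a
retraction of $\EE_{[T]}\to e_*e^*\EE_{[T]}$. By proper base change and the
projection formula, a retraction of $\un_T\to e_*\un_{e^{-1}(T)}$ will do.

Take an irreducible closed subvariety of $e^{-1}(T)$ that is generically finite
and surjective over $T$, and resolve its singularities. We get a projective
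morphism $h:T'\to T$ between smooth connected schemes of equal dimension, which
factors through $e^{-1}(T)$. By \textbf{M1)} we have a composite
$$\un_T\to h_*\un\simeq h_!h^!\un\to\un_T.$$
It is a scalar by \textbf{M2)}. Over the open set where $h$ is finite \'etale,
it is a non-zero multiple of the degree. So it is invertible, and we obtain the
retraction.
\end{proof}

\subsubsection{Conclusion}
We first deduce $\mathbf S_t$, keeping $\Gamma$, $x$ and $a$ as above. The
morphism $\varphi$ on $X_{\bullet,\leq t-1}$ gives a morphism
$$i^*\cA\to i^*k_*k^*\cA\to\cK.$$
By $\mathbf S_{t-1}$, the second arrow is invertible at neat levels. Also,
$k^*\EE$ is compact, being lisse on each stratum. So $\cK_\Gamma$ is the
realization of $i^*k_*k^*\EE$. By descent, $\cH^m(\cK)_{\Gamma,x}$ is the space
of $\Gamma_x$-invariants in $\cH^m(\cK)_x$, and by construction $\Phi$ is the
restriction to this subspace of the action of $a$. Lemma \ref{lem:E}(iii) and
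Proposition \ref{prop:local} now show that $\EE$ is lisse on $S$, and that
\begin{equation}\label{eq:A}
\cH^m(\cA)_{\Gamma,x}\overset{\sim}{\longrightarrow}
\big(\cH^m(\cK)_{\Gamma,x}\big)^{\uni}.
\end{equation}

On the other hand, \eqref{eq:triangle} gives an exact sequence
$$\cH^m(i^!\cB)_x\to\cH^m(\cB)_x\to\cH^m(\cK)_x\to\cH^{m+1}(i^!\cB)_x.$$
The operator $a-1$ vanishes on the second term. It is invertible on the outer
terms, by Lemma \ref{lem:costalk}. So the second term maps isomorphically onto
$(\cH^m(\cK)_x)^{\uni}$. Taking $\Gamma_x$-invariants gives
\begin{equation}\label{eq:B}
\cH^m(\cB)_{\Gamma,x}\overset{\sim}{\longrightarrow}
\big(\cH^m(\cK)_{\Gamma,x}\big)^{\uni}.
\end{equation}

By \eqref{eq:A} and \eqref{eq:B}, the stalks $\cH^m(\cA)_{\Gamma,x}$ and
$\cH^m(\cB)_{\Gamma,x}$ inject into $\cH^m(\cK)_{\Gamma,x}$ with the same image.
This statement no longer mentions $a$, and it holds for every neat $\Gamma$ and
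every $x\in D_t$. Passing to the colimit, we get an $R_Q$-equivariant
isomorphism $\cH^m(\cA)_x\simeq\cH^m(\cB)_x$. So $\cA$ has weight zero on
$X_{\bullet,\leq t}$, and $\varphi$ extends to that diagram by Proposition
\ref{prop:rigid}. The morphism $i^*\varphi$ commutes with the maps to $\cK$. By
\eqref{eq:A} and \eqref{eq:B} again, it is invertible at neat levels. This
proves $\mathbf S_t$.

We can now prove Theorem \ref{thm:main}. By $\mathbf S_r$ and Proposition
\ref{prop:rigid}, there is a unique $\varphi:\cA\to\cB$ as in (c). Its
components satisfy (b), because $\varphi$ is a morphism of complexes on the
diagram $\Xb_\bullet$.

For neat $\Gamma$, we know that $\varphi_\Gamma$ is invertible and that
$\EE_{\Xb_\Gamma}$ is compact. For general $\Gamma$, choose a neat normal
subgroup $\Gamma'$ of finite index, and let $f:\Xb_{\Gamma'}\to\Xb_\Gamma$ be
the quotient map. Lemma \ref{lem:E}(ii) shows that $\EE_{\Xb_\Gamma}$ is compact
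and that $\cA_\Gamma=(f_*\cA_{\Gamma'})^{\Gamma/\Gamma'}$. The same formula
holds for $\cB$. By (b), $\varphi_\Gamma$ is obtained from the isomorphism
$f_*\varphi_{\Gamma'}$ by taking invariants. So it is invertible.

Finally, the complexes $\Q$ and $\cA\otimes\cA$ have weight zero. By Proposition
\ref{prop:rigid}, a morphism from either of them to $\cB$ is determined by its
restriction to $X_{\bullet,0}$. There $\varphi$ is the identity of the algebra
$\Q$. Hence $\varphi$ respects the units and the products, which completes the
proof of (a). \qed

\end{document}
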